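\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\psum}{\mathbin{\dot\sqcup}}
\newcommand{\pdiff}{\mathbin{\dot-}}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\M}{\mathfrak M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Disjoint-union Partial Algebras and M\"obius Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
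The disjoint union of two sets exists only when they do not meet, and their subset complement only when the second lies inside the first. By a theorem of Hirsch and McLean, the partial algebras representable using one or both of these operations form a class with a recursive first-order axiomatisation but no finite one. The same is true for partial functions, with or without composition.

We give a short proof of this theorem. The axioms come directly from compactness. That finitely many cannot suffice is shown, for all the signatures at once, by a partial algebra with $3n+1$ elements that is representable exactly when $n$ is odd. The argument also shows that no sentence defines representability among finite partial algebras.
\end{abstract}

\maketitle

\section{Introduction}

Given some operations on sets or on functions, it is an old question which abstract structures can be realised by them. For union, intersection and complement, Stone's theorem answers it with a finite list of equations \cite{Stone}. Many answers of the same kind are known for partial functions; the early ones are surveyed by Schein \cite{Schein}.

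Separation logic \cite{Reynolds} raises the question for operations that are not always defined. Its memory states are partial functions, which may be joined only if their domains are disjoint and subtracted only if one extends the other. With this motivation, Hirsch and McLean \cite{HM} studied partial algebras of sets and of partial functions under these two operations. Their main theorem says that each resulting representation class has a recursive first-order axiomatisation, and that none has a finite one.

For the positive half, they pass to total algebras, apply the characterisation of elementary classes by ultraproducts and ultraroots, and translate the axioms back. Elementarity is then used to show that a second set of axioms, describing a game, is complete. Egrot \cite{Egrot} has since placed this half in a general theory, which again proves elementarity first and then uses games. For the negative half, Hirsch and McLean take the subsets of the rows and columns of a grid and factor out a congruence. They represent the quotients of square grids by sets of permutations, and embed in one such quotient an ultraproduct arising from non-square grids. A further argument transfers the result to subset complement.

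There is a closely related, older result in quantum logic. Godowski \cite{Godowski} proved that the orthomodular lattices with a full set of two-valued states form a variety that is not finitely based. These are the orthomodular lattices whose orthogonal join can be represented as disjoint union, so his theorem gives another route to the negative half for that operation, with the work lying in his construction of lattices. We do not use it.

In this paper we prove both halves using only the compactness and completeness theorems and \L o\'s's theorem. The new ingredient is a family of very small partial algebras. Arrange $2n$ elements in a circle, let each have a sum with its two neighbours, and identify diametrically opposite sums. The result is representable precisely when $n$ is odd, and first-order logic cannot see the parity of $n$. Only finite partial algebras have to be represented, and one representation serves all the signatures.

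The surrounding techniques are not new. Lemma~\ref{states} is a form of the criterion by prime sets in \cite[Section~4]{HM}, expressed through the two-valued states of quantum logic \cite{Gudder}. The compactness arguments are of the kind used by Tarski for universal classes \cite{Tarski}. Hiding a parity or a twist from first-order logic is a familiar device; see \cite{CFI, Libkin}, or \cite{Courcelle} for an application to non-finite axiomatisability.

In Section~\ref{definitions} we fix terminology and state the theorem. In Section~\ref{positive} we obtain the recursive axiomatisations, and in Section~\ref{negative} we rule out finite ones. The separate results of \cite{HM} on complete representations, intersection and complexity are not treated here.

\section{Disjoint-union Partial Algebras}\label{definitions}

In this section we recall the representation classes of \cite{HM}. Functions are identified with their graphs throughout.

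\begin{definition}
For sets $S$ and $T$, the \defn{disjoint union} $S\psum T$ is $S\cup T$, defined just when $S\cap T=\emptyset$. The \defn{subset complement} $S\pdiff T$ is $S\setminus T$, defined just when $T\subseteq S$. The constant $0$ denotes $\emptyset$.

For partial functions, $\pdiff$ and $0$ have the same meaning, while $\psum$ denotes the \defn{domain-disjoint union}: the union, defined just when the two domains are disjoint. The total operation $\compo$ is composition.
\end{definition}

By a \defn{signature} we mean a subset $\sigma$ of $\{{\psum},{\pdiff},0,{\compo}\}$ containing at least one of $\psum$ and $\pdiff$. In the first-order language of $\sigma$ the partial operations are replaced by ternary relations: $J(a,b,c)$ stands for $a\psum b=c$ and $K(a,b,c)$ for $a\pdiff b=c$. In any $\sigma$-structure we say that $a\psum b$ is \defn{defined} if $\exists c\,J(a,b,c)$, and similarly for $\pdiff$. A \defn{partial algebra} is a structure in which $J$ and $K$ are single valued. In all that follows, clauses and formulas about a symbol absent from $\sigma$ are to be omitted.

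\begin{definition}\label{representation}
A \defn{representation} of a $\sigma$-structure $\A$ by partial functions, or (if ${\compo}\notin\sigma$) by sets, is an injective assignment $a\mapsto a^\theta$ of partial functions, or of sets, to the elements of $\A$ such that
\begin{enumerate}
\item[(R1)] $J(a,b,c)$ implies $a^\theta\psum b^\theta=c^\theta$, and $K(a,b,c)$ implies $a^\theta\pdiff b^\theta=c^\theta$; also $0^\theta=\emptyset$ and $(a\compo b)^\theta=a^\theta\compo b^\theta$;
\item[(R2)] if $a^\theta\psum b^\theta$ is defined then so is $a\psum b$, and if $a^\theta\pdiff b^\theta$ is defined then so is $a\pdiff b$.
\end{enumerate}
\end{definition}

Equivalently, $\theta$ is an isomorphism onto a family of partial functions, or of sets, that is closed under the operations of $\sigma$ wherever they are defined. The empty structure, which \cite{HM} permits, is representable and satisfies all our axioms vacuously, so we may disregard it.

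\begin{remark}\label{functions}
Let $\theta$ be a representation by sets and let $*$ be a point lying in no $a^\theta$. Then $a\mapsto a^\theta\times\{*\}$ is a representation by partial functions. Any two of these functions have empty composition. So if $0\in\sigma$, this remains a representation when we expand the structure by setting $a\compo b=0$ for all $a,b$.
\end{remark}

\begin{theorem}[Hirsch and McLean]\label{main}
For each signature $\sigma$, the class of $\sigma$-structures representable by partial functions has a recursive first-order axiomatisation but no finite one. If ${\compo}\notin\sigma$, the same holds for the class of $\sigma$-structures representable by sets.
\end{theorem}

\section{Axiomatisability}\label{positive}

In this section we prove the positive half of Theorem~\ref{main}. Until Proposition~\ref{composition} we assume ${\compo}\notin\sigma$.

\begin{definition}
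A \defn{state} on a $\sigma$-structure $\A$ is a map $f\colon\A\to\{0,1\}\subseteq\Z$ such that $f(0)=0$ and such that $f(a)+f(b)=f(c)$ whenever $J(a,b,c)$ or $K(c,a,b)$.
\end{definition}

\begin{lemma}\label{states}
The following are equivalent.
\begin{enumerate}
\item $\A$ is representable by sets.
\item $\A$ is representable by partial functions.
\item For all $a,b\in\A$,
\begin{enumerate}
\item[(i)] if $a\neq b$, some state has $f(a)\neq f(b)$;
\item[(ii)] if $a\psum b$ is undefined, some state has $f(a)=f(b)=1$;
\item[(iii)] if $a\pdiff b$ is undefined, some state has $f(a)<f(b)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Remark~\ref{functions} shows that (1) implies (2).

Let $\theta$ be a representation by partial functions. For fixed $x$ and $y$, the truth value of $(x,y)\in a^\theta$, as a function of $a$, is a state. These states give (i) and (iii). For fixed $x$, the truth value of $x\in\dom(a^\theta)$ is also a state, since disjoint subsets of a function have disjoint domains. These states give (ii).

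Given (3), let $a^\theta$ be the set of states with $f(a)=1$. Then (R1) holds by the definition of a state, $\theta$ is injective by (i), and (R2) holds by (ii) and (iii).
\end{proof}

The axioms assert (i)--(iii) on finitely many elements at a time. For $n\geq2$ and $e\in\{0,1\}^n$, let $\delta_e(x_1,\dots,x_n)$ be the formula
\[
\bigwedge_{e_i\neq e_j}x_i\neq x_j\;\wedge\;
\bigwedge_{e_i=1}x_i\neq 0\;\wedge
\bigwedge_{e_i+e_j\neq e_k}\bigl(\neg J(x_i,x_j,x_k)\wedge\neg K(x_k,x_i,x_j)\bigr),
\]
where the indices range over $1,\dots,n$ and need not be distinct. It says that $x_i\mapsto e_i$ is a well-defined map that breaks none of the conditions on a state.

\begin{theorem}\label{axioms}
If ${\compo}\notin\sigma$, the representable $\sigma$-structures are axiomatised by the universal closures of the following formulas, for $n\geq 2$, where $e$ ranges over $\{0,1\}^n$.
\begin{align*}
x_1\neq x_2&\;\to\;\textstyle\bigvee\{\delta_e\mid e_1\neq e_2\}\\
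\neg\exists z\,J(x_1,x_2,z)&\;\to\;\textstyle\bigvee\{\delta_e\mid e_1=e_2=1\}\\
\neg\exists z\,K(x_1,x_2,z)&\;\to\;\textstyle\bigvee\{\delta_e\mid e_1<e_2\}
\end{align*}
\end{theorem}

\begin{proof}
A representable structure satisfies the axioms: take $e_i=f(x_i)$, where $f$ is the state supplied by Lemma~\ref{states}.

Conversely, let $\A$ satisfy the axioms, and suppose one of (i)--(iii) demands a state for $a,b$. Regard the unknown values $f(c)$, for $c\in\A$, as propositional variables. That $f$ is a state with the demanded values at $a,b$ is expressed by a set of propositional formulas. Any finitely many of these mention only elements of a finite list $c_1=a,\ c_2=b,\ c_3,\dots,c_n$. The corresponding axiom, applied to this list, gives an assignment $f(c_i)=e_i$ satisfying them. By propositional compactness the state exists, so $\A$ is representable by Lemma~\ref{states}.
\end{proof}

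Axiomatisability in the presence of composition is stated in \cite{HM}, although the proofs there are written for the other signatures. For this case we use first-order compactness. The argument works for every signature, but its axioms are less explicit.

\begin{proposition}\label{composition}
For any signature $\sigma$, the class of $\sigma$-structures representable by partial functions has a recursive axiomatisation.
\end{proposition}

\begin{proof}
Add a second sort, for points, and a predicate $R(a,x,y)$, read as $(x,y)\in a^\theta$. In this language Definition~\ref{representation} is a single sentence $\tau$. Call a $\sigma$-formula \defn{basic} if it is a boolean combination of atomic formulas and formulas $\exists z\,J(u,v,z)$ and $\exists z\,K(u,v,z)$. Let $\Sigma$ be the set of consequences of $\tau$ of the form $\forall\bar u\,\varphi$, with $\bar u$ nonempty and $\varphi$ basic. Every representable structure satisfies $\Sigma$.

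Conversely, let $\A\models\Sigma$. Name the elements of $\A$ by new constants and let $\Delta$ be the set of sentences $\varphi(\bar a)$, with $\varphi$ basic, that are true in $\A$. If $\Delta\cup\{\tau\}$ had no model then, by compactness, $\tau$ would refute some $\varphi(\bar a)\in\Delta$. But then $\forall\bar u\,\neg\varphi$ would be a member of $\Sigma$ that fails in $\A$. So there is a model. It consists of a structure $\B$, a representation of $\B$, and an embedding of $\A$ in $\B$ under which undefined values of $\psum$ and $\pdiff$ remain undefined. The embedding followed by the representation is injective and satisfies (R1) and (R2), so $\A$ is representable.

By the completeness theorem, $\Sigma$ is recursively enumerable. Following Craig \cite{Craig}, replace its $k$th member by the conjunction of $k$ copies of that member to obtain an equivalent recursive set.
\end{proof}

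\section{Non-axiomatisability}\label{negative}

In this section we prove the negative half of Theorem~\ref{main}. We define partial algebras $\M_n$, show that their representability depends on the parity of $n$, and then show that this parity is lost in ultraproducts.

\begin{definition}
Let $G$ be an abelian group, let $g\in G$ satisfy $2g\neq0$, and let $h\in G$ have order two. The structure $\M(G,g,h)$ has an element $0$ and elements $a_x,b_x$ for $x\in G$, all distinct except that
\[
b_x=b_{x+h}.
\]
Its only sums are $p\psum0=0\psum p=p$, for every element $p$, and
\[
a_x\psum a_{x+g}=a_{x+g}\psum a_x=b_x.
\]
We let $r\pdiff p=q$ just when $p\psum q=r$, and we let $p\compo q=0$ always. For $n\geq3$, put $\M_n=\M(\Z_{2n},1,n)$.
\end{definition}

These structures are partial algebras: $\psum$ is single valued since $g\neq-g$, and $\pdiff$ is single valued since the summands $a_x,a_{x+g},a_{x+h},a_{x+h+g}$ of $b_x$ are distinct.

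The next two lemmas have a common explanation. The graph on $\Z_{2n}$ that joins each $x$ to $x\pm1$ and $x+n$, known as a M\"obius ladder, is bipartite exactly when $n$ is odd.

\begin{lemma}\label{even}
If $n$ is even then for no signature $\sigma$ is the $\sigma$-reduct of $\M_n$ representable.
\end{lemma}

\begin{proof}
Suppose $\theta$ is a representation, by sets or by partial functions. Whichever of $\psum$ and $\pdiff$ is in $\sigma$, the sets $a_x^\theta$ and $a_{x+1}^\theta$ are disjoint and have union $b_x^\theta$. Write $\chi_x$ for the integer-valued characteristic function of $a_x^\theta$. Since $b_x=b_{x+n}$, we have
\[
\chi_x+\chi_{x+1}=\chi_{x+n}+\chi_{x+n+1}.
\]
So the difference $\chi_x-\chi_{x+n}$ is negated each time $x$ increases by one. After an even number $n$ of steps we get $\chi_0-\chi_n=\chi_n-\chi_0$. Hence $a_0^\theta=a_n^\theta$, contradicting injectivity.
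\end{proof}

\begin{lemma}\label{odd}
If $n$ is odd then for every signature $\sigma$ the $\sigma$-reduct of $\M_n$ is representable by partial functions and, if ${\compo}\notin\sigma$, by sets.
\end{lemma}

\begin{proof}
A representation of a structure also represents its reducts. So by Remark~\ref{functions} it is enough to find a representation by sets for $\sigma=\{{\psum},{\pdiff},0\}$.

Call a subset of $\Z_n$ \defn{independent} if no two of its members differ by $1$. For $x\in\Z_{2n}$, write $\bar x$ for its residue modulo $n$, and let $P_x$ be the set of all independent sets containing $\bar x$. Then
\begin{enumerate}
\item[(a)] $P_x\cap P_y=\emptyset$ if and only if $\bar y=\bar x\pm1$, for otherwise $\{\bar x,\bar y\}$ lies in both;
\item[(b)] the only singleton in $P_x$ is $\{\bar x\}$.
\end{enumerate}
Take two further points, the \defn{signs} $+$ and $-$, and let $\sgn x$ be $+$ for even $x$ and $-$ for odd $x$. As $n$ is odd, $x$ is determined by $\bar x$ and $\sgn x$. Define
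\[
0^\theta=\emptyset,\qquad
a_x^\theta=P_x\cup\{\sgn x\},\qquad
b_x^\theta=P_x\cup P_{x+1}\cup\{+,-\}.
\]
This respects $b_x=b_{x+n}$. By (a), $b_x^\theta$ is the disjoint union of $a_x^\theta$ and $a_{x+1}^\theta$, so (R1) holds. Only $0$ has empty image, and $p\psum 0$, $0\psum p$ and $p\pdiff0$ are always defined. It therefore remains to check (R2) and injectivity for nonzero $p$ and $q$.

Suppose $p^\theta\cap q^\theta=\emptyset$. Looking at signs, we see that $p=a_x$ and $q=a_y$ with $\sgn x\neq\sgn y$. By (a) we also have $\bar y=\bar x\pm1$. Hence $y=x\pm1$, and $p\psum q$ is defined.

Suppose $p^\theta\subseteq q^\theta$. If $p=q$ then $q\pdiff p=0$, so assume $p\neq q$. By (b), the set $a_x^\theta$ contains one singleton and one sign, and these determine $a_x$. The set $b_y^\theta$ contains the two singletons $\{\bar y\}$ and $\{\bar y+1\}$, and since $n\geq3$ these determine $b_y$. So we must have $p=a_x$ and $q=b_y$ with $\bar x\in\{\bar y,\bar y+1\}$. Then $q$ is $b_x$ or $b_{x-1}$, and $q\pdiff p$ is defined. Moreover the inclusion is proper, which shows that $\theta$ is injective.
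\end{proof}

\begin{lemma}\label{ultra}
The ultraproducts $\prod_n\M_n/U$, for $U$ a non-principal ultrafilter over $\{3,4,\dots\}$, are all isomorphic.
\end{lemma}

\begin{proof}
Let $(G,g,h)=\prod_n(\Z_{2n},1,n)/U$. Then $\M(G,g,h)\cong\prod_n\M_n/U$, by the map
\[
0\mapsto[(0)_n],\qquad a_{[(x_n)_n]}\mapsto[(a_{x_n})_n],\qquad b_{[(x_n)_n]}\mapsto[(b_{x_n})_n].
\]
Indeed, any sequence of elements is $U$-almost everywhere of just one of the three kinds $0$, $a$, $b$. For elements of given kinds, equality, $J$ and $K$ are finite boolean combinations of equations between the subscripts, with parameters $g$ and $h$, so \L o\'s's theorem applies to them.

In $G$, the element $g$ has infinite order and $h$ has order two, so they generate a subgroup $H\cong\Z\times\Z_2$. Also $|G|=2^{\aleph_0}$, since $r\mapsto[(\lfloor rn\rfloor)_n]$ is injective on the real interval $[0,1]$. Thus $H$ has $2^{\aleph_0}$ cosets. By translation, the elements with subscripts in any one coset form, with $0$, a copy of $\M(\Z\times\Z_2,(1,0),(0,1))$. No sum involves two different cosets. So $\M(G,g,h)$ consists of $2^{\aleph_0}$ such copies with their zeros identified and with $\compo$ constantly $0$. This description does not depend on $U$.
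\end{proof}

\begin{theorem}\label{nfa}
Let $\sigma$ be any signature. A first-order sentence true in all finite representable $\sigma$-structures is also true in some finite partial algebra that is not representable. In particular, none of the representation classes is finitely axiomatisable.
\end{theorem}

\begin{proof}
Take non-principal ultrafilters $U$ and $V$ over $\{3,4,\dots\}$, containing the set of odd indices and the set of even indices respectively. By Lemma~\ref{odd} and \L o\'s's theorem, the sentence holds in $\prod_n\M_n/U$. By Lemma~\ref{ultra} it holds in $\prod_n\M_n/V$, and hence in $\M_n$ for some even $n$. By Lemma~\ref{even}, the $\sigma$-reduct of this $\M_n$ is not representable.
\end{proof}

Together with Theorem~\ref{axioms} and Proposition~\ref{composition}, this proves Theorem~\ref{main}.

We end with a question that our argument does not settle. The axioms of Theorem~\ref{axioms} use more and more variables, and Theorem~\ref{nfa} does not show this to be necessary.

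\begin{problem}
Does the class of partial algebras representable by sets under disjoint union have an axiomatisation using only finitely many variables?
\end{problem}

\end{document}
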